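\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amssymb}

\title{Periodic algebras from closed surfaces in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wt}{wt}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gL}{\Lambda}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

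\begin{document}

\begin{abstract}
Fock and Goncharov attach a quiver to every triangulation of a closed
surface with punctures and every integer $N \geq 2$. We consider potentials
on these quivers that depend on a multiplicity and $N$ scalars at each
puncture. Apart from some small cases, we prove that the Jacobian algebra is
finite-dimensional if and only if the scalars at each puncture are pairwise
distinct.

In that case the algebra is weakly symmetric and its simple modules have
period dividing $4$. Under a condition on the valencies, which always holds
when there is one puncture, it is symmetric and periodic. For $N=2$ these are
Ladkani's triangulation algebras, so their connection with periodicity extends
to the cluster structures of higher Teichm\"uller theory.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that the connection between periodic algebras
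and cluster algebras from closed surfaces, found by
Ladkani~\cite{Ladkani12,Ladkani14}, holds for the group $\mathrm{PGL}_N$ with
arbitrary $N$.

An algebra is \emph{2-CY-tilted} if it is the endomorphism algebra of a
cluster-tilting object in a Hom-finite 2-Calabi-Yau triangulated category.
Ladkani observed that $\Omega^4$ is the identity on the stable category of a
symmetric 2-CY-tilted algebra, and he asked which symmetric algebras are
2-CY-tilted~\cite{Ladkani17}. Two sources of examples have been studied in
depth:
\begin{itemize}
\item
Triangulated surfaces. They give tame algebras which generalize the blocks with
quaternion defect groups~\cite{Ladkani14,ES18,ES19}.

\item
Isolated hypersurface singularities~\cite{BIKR08}. They give in particular the
contraction algebras of threefold flops, whose local members were recently
classified by Brown and Wemyss~\cite{BW26}.
\end{itemize}

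The quiver of a triangulation is the case $N=2$ of the quivers by which Fock and
Goncharov~\cite{FG06} describe moduli spaces of $\mathrm{PGL}_N$-local systems.
Potentials on these quivers were introduced by Goncharov~\cite{Goncharov17} and
studied by Abrikosov~\cite{Abrikosov18} and Smith~\cite{Smith21}. We determine
when the Jacobian algebras of such potentials are finite-dimensional, and prove
that they are then self-injective. This yields:
\begin{enumerate}
\renewcommand{\labelenumi}{\theenumi.}
\item
Explicit Hom-finite 2-Calabi-Yau categories for the Fock--Goncharov quivers of
closed surfaces;

\item
New symmetric periodic 2-CY-tilted algebras, for every $N$ and every genus;

\item
Non-degenerate potentials with finite-dimensional Jacobian algebra on these
quivers, also for surfaces with only one puncture;

\item
A new proof, in characteristic zero, of the finite-dimensionality and
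self-injectivity of the algebras with $N=2$.
\end{enumerate}

The quiver $Q$ is obtained by subdividing each triangle into $N^2$ small ones.
It has black and white faces, and around each puncture $p$ it has $N-1$ nested
cycles $L_{p,1}, \dots, L_{p,N-1}$. We write $n_p$ for the number of corners of
triangles at $p$. The precise definitions are in Section~\ref{sec:comb}.
Throughout, $K$ is an algebraically closed field of characteristic zero and
$D=\Hom_K(-,K)$.

\begin{theorem} \label{t:main}
Let $S$ be a closed connected oriented surface of genus $g$ with a finite
non-empty set $P$ of punctures, fix an ideal triangulation of it, and let
$N \geq 2$. For each $p \in P$ choose an integer $m_p \geq 1$ and scalars
$\lambda_{p,0}, \dots, \lambda_{p,N-1} \in K$. Assume that
\begin{equation} \label{e:adm}
n_p m_p \geq 2 \text{ for all } p \in P \qquad \text{and} \qquad
\sum_{p \in P} \frac{1}{m_p} < N(2g-2+|P|) .
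\end{equation}
Let $\gL$ be the complete Jacobian algebra of $Q$ with the potential
\begin{equation} \label{e:W}
W = \sum \text{black faces} - \sum \text{white faces}
- \sum_{p \in P} \sum_{j=1}^{N-1}
\frac{\lambda_{p,j}-\lambda_{p,j-1}}{m_p} \, L_{p,j}^{m_p} .
\end{equation}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:finite}
$\gL$ is finite-dimensional if and only if, for every $p$, the scalars
$\lambda_{p,0}, \dots, \lambda_{p,N-1}$ are pairwise distinct.
\end{enumerate}
Suppose that this is the case.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\setcounter{enumi}{1}
\item \label{it:weak}
$\gL$ is weakly symmetric, and there is an exact sequence of bimodules
\begin{equation} \label{e:bimod}
0 \to \Hom_\gL(D\gL,\gL) \to P_3 \to P_2 \to P_1 \to P_0 \to \gL \to 0
\end{equation}
with all $P_i$ projective. Every non-projective simple module has
$\Omega$-period dividing $4$.

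\item \label{it:sym}
If $n_p m_p \geq 6$ for all $p$, then $\gL$ is symmetric. Hence it is periodic
as a bimodule, with period dividing $4$, and so are all its non-projective
indecomposable modules.

\item \label{it:cy}
$\gL \simeq \End_\cC(T)$ for a cluster-tilting object $T$ in a Hom-finite
2-Calabi-Yau category $\cC$. If $T'$ is obtained from $T$ by iterated mutation,
then $\End_\cC(T')$ is weakly symmetric and derived equivalent to $\gL$.
\end{enumerate}
\end{theorem}

The second inequality in~\eqref{e:adm} is automatic unless $S$ is a sphere with
three punctures and $N \leq 3$, or a sphere with four punctures and $N=2$.
Self-folded triangles are allowed. If $|P|=1$ then $n_p=12g-6$, so that
part~\eqref{it:sym} always applies. For $N=2$, formula~\eqref{e:W} is the
potential of a triangulation algebra in~\cite{Ladkani14}, and with all $m_p=1$
it goes back to Labardini-Fragoso~\cite{Labardini09}.

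\begin{cor} \label{c:nondeg}
Assume that $K$ is uncountable, that $Q$ has no loops or $2$-cycles, and that
$|P| < N(2g-2+|P|)$. Then $Q$ has a non-degenerate potential whose Jacobian
algebra is finite-dimensional.
\end{cor}

The closest earlier work in higher rank is the following. Goncharov and
Shen~\cite{GS18} realize the Donaldson--Thomas transformation by a sequence of
mutations for most surfaces with at least two marked points. Such sequences
force non-degenerate potentials to have finite-dimensional Jacobian algebras,
compare~\cite{BDP14}. That argument does not decide which of the
potentials~\eqref{e:W} do so, and it does not cover one puncture. Keller and
Liu~\cite{KellerLiu25} and Christ~\cite{Christ25} construct Higgs categories for
all simply laced groups, for the triangle and for surfaces with boundary and
without punctures, respectively.

For $N=2$ the proofs in~\cite{Ladkani12,ES18} rest on explicit zero-relations
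and bases. Our proof is homological. In Section~\ref{sec:undeformed} we drop the
puncture terms of $W$ and compute the cohomology of the Ginzburg algebra by
means of factorizations $t^{b_1} t^{b_2} t^{b_3}=t^N$. The use of rank one
modules over an order is in the spirit of~\cite{BIKR08,JKS16}, and the passage
to a dg quotient follows~\cite{Drinfeld04,KalckYang16}. In
Section~\ref{sec:stars} we restore the puncture terms and reduce
finite-dimensionality to a neighborhood of one puncture. There the relations
are essentially those of a deformed preprojective algebra~\cite{CBH98} of type
$A_{N-1}$, which explains the condition in part~\eqref{it:finite}. In
Section~\ref{sec:sym} a dimension count shows that the cohomology in degree
$-1$ vanishes. By an argument as in~\cite{HerschendIyama11}, this gives
self-injectivity.

Two statements known for $N=2$ are not proved here in higher rank. We do not
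prove symmetry when some $n_pm_p$ is less than $6$, and we do not show that the
family~\eqref{e:W} is closed under flips. Note also that the periodicity in
part~\eqref{it:sym} does not follow formally from that of the simple modules,
by the counterexample of Enomoto~\cite{Enomoto26}.

\section{Combinatorial construction of the algebras}
\label{sec:comb}

Paths are composed from left to right, and indices of corners are read
modulo~$3$.

\subsection{Fock--Goncharov quivers}

Number the corners of a triangle $1,2,3$ counterclockwise. Its \emph{points}
are the triples $b=(b_1,b_2,b_3)$ of non-negative integers with sum $N$, and
corner $i$ is the point $N\eps_i$. Draw an arrow
\[
x_i \colon b \to b+\eps_{i-1}-\eps_i \qquad \text{whenever } b_i>0 .
\]
The arrows bound $N^2$ small triangles, each an oriented $3$-cycle. Those with
vertices $c+\eps_i$ $(i=1,2,3)$ for some $c$ are \emph{white}, and those with
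vertices $c-\eps_i$ are \emph{black}. Arrows lying on a side are called
\emph{boundary arrows}.

Gluing the points of adjacent triangles gives a quiver $Q^+$. Over each unit
segment of an edge of the triangulation it has two opposite boundary arrows,
which form a \emph{digon}.

\begin{defn}
The quiver $Q$ is obtained from $Q^+$ by deleting the punctures and all the
boundary arrows.
\end{defn}

An arrow $x_i$ of $Q$ preserves the coordinate $b_{i+1}$. We say that it has
\emph{level} $j=N-b_{i+1}$ at the corner $i+1$, so $1 \leq j \leq N-1$. The
arrows of level $j$ at the corners at a puncture $p$ form a cycle $L_{p,j}$ of
length $jn_p$. A \emph{level path} is a path running along such a cycle.

The quiver $Q$ cuts $S$ into discs of three kinds:
\begin{itemize}
\item
\emph{Black faces}, which are the black small triangles;
\item
\emph{White faces}, which are the white small triangles without boundary
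arrows, and the quadrilaterals formed by two white small triangles along a
digon that does not touch a puncture;
\item
For each $p$, a disc bounded by $L_{p,1}$.
\end{itemize}
This explains formula~\eqref{e:W}. We write $W_0$ for the sum of the black
faces minus the sum of the white faces. The algebra $\gL$ is the quotient of the
complete path algebra $\wh{KQ}$ by the closure of the ideal generated by the
cyclic derivatives $\partial_\alpha W$, as in~\cite{DWZ08}.

There are $4g-4+2|P|$ triangles. Each contributes $N(N-1)/2$ black faces and
$(N-2)(N-3)/2+3(N-2)/2$ white ones. Hence the black faces outnumber the white
ones by $N(2g-2+|P|)$.

\subsection{Weights and Ginzburg algebras}

By~\eqref{e:adm} we can choose rational numbers $\ell_p>1/m_p$ with sum
$N(2g-2+|P|)$. The black faces are oriented oppositely to all other discs.
By the count above, we can therefore give the arrows rational \emph{weights}
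such that each black or white face has weight $1$ and $\wt L_{p,1}=\ell_p$.
These weights need not be positive. The strip between $L_{p,j}$ and $L_{p,j+1}$
contains $jn_p$ faces of each color, so $\wt L_{p,j}=\ell_p$ for all $j$. Thus
$W_0$ is homogeneous of weight $1$, and the other terms of $W$ have larger
weight.

The Ginzburg algebra~\cite{Ginzburg06} $\Gamma_0$ of $(Q,W_0)$ is the path
algebra generated by the arrows $\alpha$ in degree $0$, reversed arrows
$\alpha^*$ in degree $-1$ and a loop $\zeta_v$ in degree $-2$ at each vertex.
Its differential is given by
\[
d_0\alpha^* = \partial_\alpha W_0 , \qquad
d_0\zeta_v = e_v \sum_\alpha [\alpha,\alpha^*] \, e_v .
\]
It preserves weights if we put $\wt \alpha^*=1-\wt\alpha$ and $\wt\zeta_v=1$.

The \emph{completion} of a weight-graded complex consists, in each degree, of
the series of homogeneous elements whose weights are bounded below. Let
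$\Gamma$ be the completion of $\Gamma_0$, with the differential $d$ defined by
$W$ in place of $W_0$. Then $d-d_0$ raises weights. We will see that
$H^0(\Gamma)=\gL$ when the scalars are distinct. We use the homological
perturbation lemma~\cite{Crainic04} in the following form. The series in its
formulas converge because the weights have a common denominator.

\begin{lemma} \label{l:perturb}
Let $(C_0,d_0)$ be a weight-graded complex, and let $C$ be its completion with a
differential $d$ such that $d-d_0$ raises weights. Then the completion $\wh{H}$
of $H^*(C_0)$ has a weight-raising differential $\partial$, and there are
mutually inverse homotopy equivalences between $(\wh{H},\partial)$ and $C$. Up
to weight-raising terms, they are the inclusion and the projection of a
homogeneous splitting of $H^*(C_0)$ off $C_0$. All these maps respect any
further grading that is preserved by $d_0$ and $d$.
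\end{lemma}

In particular, $H^i(C)$ is finite-dimensional whenever $H^i(C_0)$ is.

\section{The Ginzburg algebra without puncture terms}
\label{sec:undeformed}

We pass to the universal cover of $S \setminus P$ and add its ideal vertices,
which we also call punctures. The dual graph of the lifted triangulation is a
tree. Let $\tQ$, $\tQ^+$ and $\tG_0$ be the lifts of $Q$, $Q^+$ and $\Gamma_0$.
We regard $\tG_0$ as a dg category, and $\tG_0(w,v)$ is spanned by the paths
from $w$ to $v$.

Extend the weights to $\tQ^+$ so that every small triangle and every digon has
weight~$1$. Away from the punctures this is forced. Around a puncture, one
chooses one weight and solves successively for the others.

\subsection{An order on the universal cover}

Inside one triangle, record a path from $a$ to $b$ by the commutative monomial
$x_1^{h_1}x_2^{h_2}x_3^{h_3}$ counting its arrows. Then
\begin{equation} \label{e:monomial}
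b_i = a_i - h_i + h_{i+1} \qquad (i=1,2,3).
\end{equation}
The monomial and the starting point determine the weight, since the triangle is
a disc. Every $h \geq 0$ satisfying~\eqref{e:monomial} comes from a path.
Indeed, if $h \neq 0$ then $h_i>0$ and $a_i>0$ for some $i$, and one can start
with $x_i$. So the monomials from $a$ to $b$ are the products of one
\emph{minimal} monomial with the powers of $t=x_1x_2x_3$, and $t$ has
weight~$1$.

\begin{lemma} \label{l:gates}
Let $w,v$ be vertices of $\tQ^+$ and let $\Delta$ be a triangle.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
The weights of the paths from $w$ to $v$ form a set $\delta(w,v)+\bZ_{\geq 0}$.
If $w,v \in \Delta$, then $\delta(w,v)$ is the weight of the minimal monomial.
Closed paths of positive length have weight at least $1$.

\item
There is a point $\pi w$ of $\Delta$ with
$\delta(w,v)=\delta(w,\pi w)+\delta(\pi w,v)$ for all $v \in \Delta$. It equals
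$w$ if $w \in \Delta$, and otherwise it lies on the side facing $w$. If $w$ is a
puncture, so is $\pi w$.

\item \label{it:level}
If a level path starting at $w \notin \Delta$ first meets $\Delta$ at $a$, then
$\pi w=a$, and the path from $w$ to $a$ has minimal weight. For all other
$w \notin \Delta$, the point $\pi w$ is a puncture.

\item \label{it:finitepaths}
Only finitely many paths of $\tQ$ from $w$ to $v$ have weight below a given
bound.
\end{enumerate}
\end{lemma}
\begin{proof}
Between two points of the side $b_i=0$, the minimal monomial is a power of
$x_{i-1}$ or of $x_ix_{i+1}$. Since digons have weight $1$, it has the same
weight as the minimal monomial in the adjacent triangle. Hence the excursions of
a path beyond an edge can be removed, starting with the innermost ones, and each
removal lowers the weight by a non-negative integer. This proves (a).

Call the end $a'$ of the path $x_i^{a_i}$ starting at $a$ the \emph{gate} of $a$
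on the side $b_i=0$. Both kinds of monomials above remain minimal when
multiplied by $x_i^{a_i}$. Therefore $\delta(a,b)=\delta(a,a')+\delta(a',b)$ for
all $b$ on this side. Define $\pi w$ by taking successive gates on the edges
that separate $w$ from $\Delta$.

The gate of a corner is a corner. If $a$ is not a corner and $a_i>0$, then $a'$
is a corner when $a_{i+1}=0$, and otherwise it is reached by a level path. In
particular, suppose that a level path has entered a triangle at a point $a$ of
the side $b_{i-1}=0$. Then the gate of $a$ on $b_i=0$ is reached by continuing
that level path, and its gate on $b_{i+1}=0$ is a corner. This proves (b) and
(c).

For (d), call $\wt\gamma-\delta(w,v)$ the \emph{excess} of a path $\gamma$ from
$w$ to $v$. It is at least the sum of the excesses of any disjoint subpaths. By
the form of the monomials, a minimal path inside a triangle between two
non-corner points of one side does not meet the other two sides. So an
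excursion beyond an edge has excess greater, by at least $1$, than any excursion
beyond a further edge nested in it. Thus paths of bounded excess stay within
finitely many triangles. By (a), they visit each vertex a bounded number of
times.
\end{proof}

Let $A$ be the weight-graded $K[t]$-linear category whose objects are the
vertices of $\tQ^+$, and in which $A(w,v)$ has one basis element for each weight
in $\delta(w,v)+\bZ_{\geq 0}$. Composition adds weights. So $A(w,v)$ is free of
rank one over $K[t]$, generated by a \emph{minimal morphism}. On a triangle
$\Delta$, the functor $A(w,-)$ is isomorphic to $A(\pi w,-)$ up to a shift of
weights.

\subsection{The cohomology}

Write $H^i(w,v)$ for the cohomology of $\tG_0(w,v)$.

\begin{prop} \label{p:cohomology}
Let $w,v$ be vertices of $\tQ$, and let $\pi$ refer to a triangle containing
$v$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
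\item \label{it:dim}
$H^0(w,v)$ is the quotient of $A(w,v)$ by the morphisms factoring through
punctures, and $\dim H^{-1}(w,v)=\dim H^0(w,v)<\infty$. If $\pi w$ is a puncture
then $H^*(w,v)=0$. Otherwise the minimal morphism $w \to \pi w$ induces an
isomorphism $H^*(\pi w,v) \to H^*(w,v)$.

\item \label{it:torsionfree}
For $0 \neq z \in H^{-1}(w,v)$ there are arbitrarily long level paths $\gamma$
ending at $w$ with $\gamma z \neq 0$.

\item \label{it:u}
There are classes $u_v \in H^{-2}(v,v)$ of weight $N$, permuted by the deck
transformations, such that right multiplication by $u_v$ is an isomorphism
$H^0(w,v) \to H^{-2}(w,v)$. Moreover $u_v\alpha=\alpha u_{v'}$ for every arrow
$\alpha \colon v \to v'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the dg category obtained from $A$ by freely adjoining, at each
puncture $p$, an endomorphism $\theta_p$ of degree $-1$ and weight $0$ with
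$d\theta_p=1_p$, as in~\cite{Drinfeld04}. The complexes $B(w,p)$ are acyclic.
Filtering by the number of letters $\theta$ gives the following fact.
\begin{itemize}
\item[$(*)$]
If $X$ is a bounded above complex over $A$, and $A(p,X)$ is acyclic for every
puncture $p$, then $A(w,X) \to B(w,X)$ is a quasi-isomorphism.
\end{itemize}
We first prove the proposition with $B$ in place of $\tG_0$, and then compare
the two.

\smallskip
\emph{Step 1. A periodic complex.}
Let $v$ have coordinates $b$. Let $I_1,I_2,I_3$ be the corners of its triangle
and let $I$ be their formal direct sum. Denote by
\[
\iota_i \colon v \to I_i, \qquad \rho_i \colon I_i \to v, \qquad
\kappa_i \colon I_{i+1} \to I_i
\]
the minimal morphisms. By~\eqref{e:monomial}, $\kappa_i\rho_i=t^{b_{i+1}}\rho_{i+1}$.
Define $\Phi \colon I \to I$ to have components $t^{b_i} \colon I_i \to I_i$ and
$-\kappa_i \colon I_{i+1} \to I_i$. We get a sequence
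\begin{equation} \label{e:Ev}
v \xrightarrow{\ \iota\ } I \xrightarrow{\ \Phi\ } I \xrightarrow{\ \rho\ } v .
\end{equation}

Let $a$ be any point of the triangle. The minimal monomial from $a$ to $I_i$ is
$x_{i+1}^{N-a_i}x_{i+2}^{a_{i+2}}$. We therefore identify $A(a,I)$ with $K[t]^3$
by sending a monomial $x^h \in A(a,I_i)$ to $t^{h_i}$. Then $\Phi$ acts by the
matrix
\[
\begin{pmatrix}
t^{b_1} & -t^{a_1} & 0 \\
0 & t^{b_2} & -t^{a_2} \\
-t^{a_3} & 0 & t^{b_3}
\end{pmatrix},
\]
which has rank $2$. The map $\iota$ sends $x^h \in A(a,v)$ to
$(t^{h_1},t^{h_2},t^{h_3})$. By~\eqref{e:monomial}, it identifies $A(a,v)$ with
the kernel of this matrix.

Let $\Psi \colon I \to v \to I$ be $\rho$ followed by $\iota$. Its $i$-th column
has the entries $t^{N-b_i}$, $t^{N-a_i}$ and $t^{b_{i+1}+a_{i+2}}$ in rows $i$,
$i+1$ and $i+2$. So $\Psi$ acts by the adjugate of the matrix above. Consider
the complex
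\[
X_v = \bigl( \cdots \xrightarrow{\Psi} I \xrightarrow{\Phi} I
\xrightarrow{\Psi} I \xrightarrow{\Phi} I \xrightarrow{\rho} v \bigr),
\]
with $v$ in degree $0$. In even degrees, the cohomology of $A(a,X_v)$ is
$\ker\Phi/\operatorname{im}\Psi \simeq \operatorname{coker}\rho$. In odd degrees
it is the torsion submodule of $\operatorname{coker}\Phi$. Both have dimension
equal to the least exponent of $t$ in a $2 \times 2$ minor of $\Phi$. This
exponent is zero when $a$ is a corner.

By Lemma~\ref{l:gates}, $A(p,X_v)$ is thus acyclic for every puncture $p$. Now
$(*)$ gives
\[
H^*B(w,v) \simeq H^*B(w,X_v) \simeq H^*A(w,X_v) \simeq H^*A(\pi w,X_v),
\]
naturally in $w$. This proves (a).

\smallskip
\emph{Step 2. Proof of (b).}
If $w$ lies outside the triangle, we prolong backwards the level path from $w$
to $\pi w$ and apply Lemma~\ref{l:gates}\eqref{it:level}. So let $w=a$ lie in
the triangle. Represent $z$ by $\Phi\xi$ with $\xi \in K[t^{\pm1}]^3$, and let
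$(t^{h_1},t^{h_2},t^{h_3})$ generate $\ker\Phi$. Put
\[
U_i = \{ \mu \in K[t^{\pm1}] : \xi_i+\mu t^{h_i} \in K[t] \} .
\]
Then $z=0$ if and only if $U_1 \cap U_2 \cap U_3$ is non-empty.

Let $\gamma_k$ be the longest path in the triangle which consists of arrows
$x_k$ and ends at $a$. Composition with $\gamma_k$ changes only the $k$-th
coordinate of $K[t]^3$. So $\gamma_k z=0$ implies that the two sets $U_i$ with
$i \neq k$ meet. The $U_i$ are cosets of the subgroups $t^{-h_i}K[t]$, which are
totally ordered by inclusion. If they meet pairwise, they have a common
element.

Hence $\gamma_k z \neq 0$ for some $k$. By (a), $\gamma_k$ does not start at a
corner. It is therefore a level path, possibly of length zero, starting where
its level curve enters the triangle. We prolong it backwards as before.

\smallskip
\emph{Step 3. Proof of (c).}
Let $u_v$ be the class of $\iota \in A(v,I)$ in degree $-2$. It has weight $N$,
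and by Step~1 it generates $H^{-2}$ as claimed. An arrow $x_k \colon v \to v'$
extends to a morphism between the sequences~\eqref{e:Ev} which is $x_k$ at both
ends. In the first copy of $I$ it multiplies $I_k$ by $t$, in the second copy it
multiplies $I_{k-1}$ by $t$, and it is the identity on the other summands. Hence
$u_vx_k=x_ku_{v'}$.

If $v$ lies on an edge, say $b_3=0$, the identity component $t^{b_3}$ of $\Phi$
can be cancelled. What remains is
\[
v \to I_1 \oplus I_2 \to I_1 \oplus I_2 \to v ,
\]
where the outer maps are minimal morphisms, and the middle map has diagonal
entries $t^{b_1},t^{b_2}$ and minus the minimal morphisms off the diagonal. This
sequence depends only on the edge. So $u_v$ does not depend on the choice of a
triangle containing $v$.

\smallskip
\emph{Step 4. A dg functor $\tG_0 \to B$.}
Send each arrow to the corresponding morphism of $A$. If $\alpha$ has level at
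least $2$, then $\partial_\alpha W_0=0$ in $A$, and we send $\alpha^*$ to $0$.

For a vertex $v$ of level $1$ at $p$, let $r_v \colon v \to p$ and
$r'_v \colon p \to v$ be the boundary arrows. If $\alpha \colon v \to v'$ has
level $1$ at $p$, then in $A$ we have
\[
\partial_\alpha W_0=r_{v'}r'_v, \qquad \alpha r_{v'}=r_v, \qquad
r'_v\alpha=r'_{v'} .
\]
We send $\alpha^*$ to $r_{v'}\theta_p r'_v$. The last two identities show that
$\sum [\alpha,\alpha^*]$ is sent to zero, so we may send each $\zeta_v$ to $0$.

\smallskip
\emph{Step 5. Koszul complexes.}
For a dg functor $M$ on $\tG_0$, let $\cK_v(M)$ be the total complex of
\[
M(v) \to \bigoplus_{v \to v'} M(v') \to \bigoplus_{v'' \to v} M(v'') \to M(v).
\]
The outer maps are the arrows at $v$, the middle map is given by the second
derivatives of $W_0$, and the starred arrows and $\zeta_v$ act as homotopies. For
$M=\tG_0(w,-)$, deleting the last letter of a path shows that the cohomology of
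$\cK_v(M)$ is $Ke_w$ if $v=w$ and zero otherwise. We claim that the same holds
for $M=B(w,-)$.

The middle map has one entry for each black or white face at $v$. If
$v'' \to v \to v'$ is a path of level $1$ at $p$, add the entry
$-r_{v'}r'_{v''}$ and drop the homotopies. This gives an ordinary complex
$\cK_v^+$ over $A$. The identity corrected by the terms
$\pm r_{v'}\theta_pr'_{v''}$ is an isomorphism between $\cK_v$ and $\cK_v^+$
over $B$, by the identities in Step~4. By $(*)$ it suffices to show, for all
vertices $w$ of $\tQ^+$, that $A(w,\cK_v^+)$ has cohomology $K$ at its right end
if $w=v$, and is acyclic otherwise.

If $v$ is interior to a triangle, then $A(w,\cK_v^+) \simeq A(\pi w,\cK_v^+)$.
The latter is a graded piece of the Koszul complex of $K[x_1,x_2,x_3]$, and the
claim follows.

Suppose that $v$ lies on an edge between triangles $\Delta$ and $\Delta'$, and
number the corners so that it is the side $b_3=0$ of both. Each triangle
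contains an arrow $x_1$ leaving $v$ and an arrow $x_3$ entering $v$. On
$A(w,-)$, the outgoing arrows act by $t^\mu,t^{\mu'}$ and the incoming ones by
$t^\nu,t^{\nu'}$, where primes refer to $\Delta'$. The entries of the middle
matrix are $\pm t^{1-\mu-\nu}$ and its three analogues. So the complex is exact,
with cokernel $K[t]/(t^{\min(\nu,\nu')})$ at its right end, provided that
\[
\min(\mu,\mu')=0 \qquad \text{and} \qquad \max(\mu,\mu',\nu,\nu')=1 .
\]
By Lemma~\ref{l:gates} and symmetry we may assume that $w \in \Delta$. It
reaches its gate on the edge by a power $x_3^c$. There are two cases for the
minimal monomial in $\Delta'$ from this gate to $v$.
\begin{itemize}
\item
It is $x_2^k$ with $k \geq 0$. Then $\mu'=0$ and $\nu'=1$. The minimal monomial
from $w$ to $v$ in $\Delta$ is $x_3^c(x_1x_3)^k$, so $\nu=0$ unless $w=v$.
\item
It is $(x_1x_3)^k$ with $k \geq 1$. Then $\mu'=\nu'=0$. The minimal monomial in
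$\Delta$ is $x_3^cx_2^k$, so $\nu=1$ if $c=0$, and $\mu=1$ if $c>0$.
\end{itemize}
This proves the claim.

\smallskip
\emph{Step 6. The functor is a quasi-equivalence.}
Let $Y$ be the cone of $\tG_0(w,-) \to B(w,-)$. By Step~5, every $\cK_v(Y)$ is
acyclic. Suppose that $Y$ is not acyclic, and let $H$ be its highest non-zero
cohomology. Then each $H(v)$ is the sum of the images of the arrows entering
$v$. So a non-zero element of $H(v)$ of weight $k$ is a sum of products
$y\gamma$, where $\gamma \colon v' \to v$ is a path of $\tQ$ of any prescribed
length and $0 \neq y \in H(v')$ has weight $k-\wt\gamma$.

Whenever $Y(v')$ has cohomology of weight $k'$, there is a path in $\tQ$ from $w$
to $v'$ of weight at most $k'$. For $\tG_0(w,v')$ this is seen by replacing the
letters $\alpha^*$ and $\zeta$ by paths along black faces. For $B(w,v')$, all
weights are at least $\delta(w,v')$, and by Step~1 non-zero cohomology forces
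$H^0 \neq 0$. Then the minimal morphism does not factor through a puncture, so
it is represented by a path of $\tQ$.

We obtain arbitrarily long paths from $w$ to $v$ of weight at most $k$. This
contradicts Lemma~\ref{l:gates}\eqref{it:finitepaths}.
\end{proof}

The \emph{star} $\St(p)$ of a puncture $p$ of the cover is the full subquiver of
$\tQ$ on the vertices of the level curves around $p$. The triangles at $p$ form
an infinite fan, which is ordered by the direction of these curves.

\begin{cor} \label{c:support}
If $H^0(w,v) \neq 0$, then $w$ and $v$ lie in a common star. Suppose that
$w,v \in \St(p)$ and that a whole triangle of the fan lies between them. If $v$
is behind $w$, then $H^*(w,v)=0$. If $v$ is ahead of $w$, then $H^*(w,v)$
consists of multiples of the level path around $p$ from $w$ to the first
triangle containing $v$.
\end{cor}
\begin{proof}
Two non-corner points of one triangle lie in a common star. Suppose that $w$ and
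$v$ lie in no common triangle and $H^0(w,v) \neq 0$. By
Proposition~\ref{p:cohomology}\eqref{it:dim} and
Lemma~\ref{l:gates}\eqref{it:level}, a level path from $w$ around some puncture
$p$ reaches the nearest triangle containing $v$. If $v$ were on the side
opposite to $p$, then the projection of $w$ to the triangle beyond that side
would be a puncture. Hence $v \in \St(p)$. The other assertions follow from the
same two statements.
\end{proof}

Fix a lift $\tilde{w}$ of a vertex $w$ of $Q$. Then $e_wH^i(\Gamma_0)$ is the
direct sum of the spaces $H^i(\tilde{w},v)$ over all vertices $v$ of $\tQ$.
Apart from finitely many, the non-zero summands have $v$ ahead of $\tilde{w}$ in
one of at most three stars. For $i=0,-1$ their weights differ by a bounded amount
from $\ell_p$ times the number of turns around $p$. Since $\ell_p>0$,
Proposition~\ref{p:cohomology}\eqref{it:dim} gives a constant $c$ such that
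\begin{equation} \label{e:count}
\dim H^{-1}(\Gamma_0)_{<k} \leq \dim H^0(\Gamma_0)_{<k} + c < \infty
\qquad \text{for all } k,
\end{equation}
where the subscript denotes the part of weight less than $k$.

\section{Stars and finite-dimensionality}
\label{sec:stars}

\subsection{The algebra of a star}

For $p \in P$, let $Q_p$ be the quotient of the star of a lift of $p$ by the
stabilizer of that lift. It is a finite quiver on an annulus, with a natural map
to $Q$. Its arrows are the level arrows around $p$, together with the
\emph{inward} and \emph{outward} arrows between consecutive levels.

Let $W_p$ consist of the terms of $W_0$ given by faces in the star, and the
terms $L_{p,j}^{m_p}$, with their coefficients from~\eqref{e:W}. Define
$\Gamma_{p,0}$ and $\Gamma_p$ from $(Q_p,W_p)$ as we defined $\Gamma_0$ and
$\Gamma$ from $(Q,W)$.

\begin{lemma} \label{l:phi}
Sending each vertex and each generator to the sum of its preimages defines a
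weight-preserving homomorphism of dg algebras $\varphi_p \colon \Gamma \to \Gamma_p$.
\end{lemma}
\begin{proof}
A path is sent to the sum of its lifts to $Q_p$. Compatibility with $d\zeta_v$
holds since $Q_p \to Q$ is injective on the arrows leaving, and on the arrows
entering, each vertex.

If a face with one arrow removed lifts to the star, then so does the whole face,
because the star is a full subquiver. A derivative of $L_{q,j}^{m_q}$ is a level
path of length $jn_qm_q-1 \geq 2j-1$. In the cover, a curve of level $j$ around
a puncture other than the center of the star has at most $2j-1$ vertices in the
star. So the only possible lift of this derivative is the one along $L_{p,j}$,
when $q=p$. Hence $\varphi_p(\partial_\alpha W)$ is the sum of the
$\partial_{\alpha'}W_p$ over the preimages $\alpha'$ of $\alpha$.
\end{proof}

We drop the index $p$ from $m_p$, $n_p$ and $\lambda_{p,j}$ in the next two
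lemmas. Let $X \in KQ_p$ be the sum, over all vertices, of the level cycle at
that vertex.

\begin{lemma} \label{l:starfinite}
If $\lambda_0,\dots,\lambda_{N-1}$ are pairwise distinct, then $H^0(\Gamma_p)$
is finite-dimensional.
\end{lemma}
\begin{proof}
We compute modulo the derivatives of $W_p$. The derivatives with respect to the
inward and outward arrows involve only faces. They move a level arrow across the
strip between levels $j$ and $j+1$, turning it into one level arrow, or into two
along a quadrilateral. Going once around shows that $X$ is central.

These derivatives also show that all the faces of this strip at a given vertex
are equal. Let $s_j$ denote their common value at the vertices of levels $j$ and
$j+1$. It commutes with the arrows of the strip. Put $s_0=s_{N-1}=0$. The
derivatives with respect to the arrows of level $j$ give
\[
s_j - s_{j-1} = (\lambda_j-\lambda_{j-1})X^m
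\]
at the vertices of level $j$. So there is a central element $y$ such that
$s_j=y+\lambda_jX^m$ wherever $s_j$ is defined.

At a vertex of level $j$ we have
\[
\prod_{i=0}^{j-1} (y+\lambda_iX^m) = 0 \qquad \text{and} \qquad
\prod_{i=j}^{N-1} (y+\lambda_iX^m) = 0 .
\]
The first identity follows by induction on $j$, since its last factor $s_{j-1}$
passes through a vertex of level $j-1$. The second follows by descending
induction in the same way. These two binary forms in $y$ and $X^m$ are coprime,
so their ideal contains all forms of degree $N-1$. Hence $X^{m(N-1)}=0$.

On the cover, $H^0(\Gamma_{p,0})$ is a quotient of the spaces $H^0(w,v)$ with
$w,v$ in the star. By Corollary~\ref{c:support}, it is finite-dimensional below
any given weight, and its elements of large weight are multiples of
$X^{m(N-1)}$. So every element of $\Gamma_p^0$ of large weight is a boundary up
to terms of larger weight. By completeness it is a boundary.
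\end{proof}

\begin{lemma} \label{l:infinite}
If $\lambda_i=\lambda_j$ for some $i<j$, then $\gL$ is infinite-dimensional.
\end{lemma}
\begin{proof}
We may assume that $\lambda_k \neq \lambda_i$ for $i<k<j$. Define two functions
on the arrows of $Q_p$, with values $0$ and $1$. The function $f_1$ is $1$ on the
first arrow of each level in each triangle, and on the inward arrows that do not
end on an edge. The function $f_2$ is $1$ on the inward arrows. Both have total
value $1$ on each face. On a level cycle their totals are $n$ and $0$.

Thus $f=\frac{1}{n}f_1+(m-\frac{1}{n})f_2$ is non-negative, with total $m$ on
faces and $1$ on level cycles. It is positive on every cycle, since $mn \geq 2$
and a cycle without inward arrows runs along a level.

Put $K[[\xi^{1/n}]]$ at the vertices of levels $i+1,\dots,j$ and zero elsewhere.
Let each arrow $\alpha$ between these vertices act by a non-zero scalar times
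$\xi^{f(\alpha)}$. The scalars can be chosen so that level cycles act by $\xi$
and the faces between levels $k$ and $k+1$ act by $(\lambda_k-\lambda_i)\xi^m$.
This is possible because the support is an annulus and each strip has equally
many faces of both colors. The relations of $W_p$ then hold.

Long paths act by high powers of $\xi$, so composing with $\varphi_p$ gives a
$\gL$-module. The cycle $L_{p,j}$ does not act nilpotently on it. In a
finite-dimensional complete Jacobian algebra, every cycle is nilpotent.
\end{proof}

\subsection{From the stars to the surface}

From now on we assume that the scalars at each puncture are pairwise distinct.

\begin{prop} \label{p:finite}
The algebra $H^0(\Gamma)$ is finite-dimensional and isomorphic to $\gL$.
\end{prop}
\begin{proof}
Let $C$ be the cone of $(\varphi_p) \colon \Gamma \to \prod_p \Gamma_p$, and let
$C_0$ be the cone of $\Gamma_0 \to \prod_p \Gamma_{p,0}$. There is an exact
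sequence
\[
H^{-1}(C) \to H^0(\Gamma) \to \prod_p H^0(\Gamma_p) .
\]
By Lemmas~\ref{l:perturb} and~\ref{l:starfinite}, finite-dimensionality follows
once we show that $H^{-1}(C_0)$ is finite-dimensional.

Fix a vertex $w$ of $\tQ$. The corresponding part of $C_0$ is the direct sum,
over the vertices $v$ of $\tQ$, of the cones of
\begin{equation} \label{e:restrict}
\tG_0(w,v) \to \bigoplus_{p \,:\, w,v \in \St(p)} \tG_0(w,v)/\mathcal{I}_p(w,v).
\end{equation}
Here $p$ runs over punctures of the cover, and $\mathcal{I}_p$ is spanned by the
paths that leave $\St(p)$. The space $H^0\mathcal{I}_p(w,v)$ is a quotient of
$\bigoplus_{o \notin \St(p)} H^0(w,o) \otimes H^0(o,v)$.

Suppose that the summand at $o$ is non-zero. By Corollary~\ref{c:support} there
are punctures $q,q' \neq p$ with $w,o \in \St(q)$ and $o,v \in \St(q')$. Both are
neighbors of $p$, and they are equal or adjacent to each other. Given $w$, this
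leaves finitely many choices for $q$ and $q'$. It leaves finitely many for $v$,
which lies in a triangle on the edge $pq'$. If $q \neq q'$, then $o$ lies in a
triangle on the edge $qq'$. If $q=q'$, then $o$ can be neither far behind $w$
nor far ahead of $v$ in the fan of $q$.

So only finitely many pairs $(o,v)$ occur, and
$\bigoplus_v H^0\mathcal{I}_p(w,v)$ is finite-dimensional. By
Proposition~\ref{p:cohomology}\eqref{it:dim} and the long exact sequence of
$\mathcal{I}_p$, the cone of each map~\eqref{e:restrict} has finite-dimensional
$H^{-1}$. For almost all $v$ there is at most one $p$ in~\eqref{e:restrict}.
Then this $H^{-1}$ equals $H^0\mathcal{I}_p(w,v)$ if there is one, and it equals
$H^0(w,v)=0$ if there is none. Hence $H^{-1}(C_0)$ is finite-dimensional.

Put $\gL'=H^0(\Gamma)$. By Lemma~\ref{l:perturb} and~\eqref{e:count}, it is the
quotient of the linearly compact space $\wh{H}^0$ by a closed subspace of finite
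codimension. So all elements of large weight vanish in $\gL'$. In particular
$KQ \to \gL'$ is onto, and cycles of positive weight are nilpotent in $\gL'$.

We claim that every cycle $\gamma$ of positive length has trace zero on $\gL'$.
We use descending induction on its weight, and may assume that
$\wt\gamma \leq 0$. By Lemma~\ref{l:gates}, the lifts of $\gamma$ are not closed.
So $\gamma$ determines a deck transformation $\sigma \neq 1$, which translates
the dual tree along an axis. Rotate $\gamma$ so that it lifts to a path from $w$
to $\sigma w$, with $w$ on an edge crossed by the axis.

If $H^0(w,\sigma w)$ were non-zero, the axis would follow a level curve in its
positive direction, by Lemma~\ref{l:gates}\eqref{it:level}. Then
$\delta(w,\sigma w)$ would be a positive multiple of some $\ell_p$, contrary to
$\wt\gamma \leq 0$. So the rotated cycle vanishes in $H^0(\Gamma_0)$. In $\gL'$
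it therefore equals a combination of cycles of larger weight. These have
positive length because $n_pm_p \geq 2$. The claim follows.

As $K$ has characteristic zero, the ideal $\fm$ generated by the arrows is
nilpotent in $\gL'$. So there is a continuous surjection $\gL \to \gL'$. Paths of
large weight are long, so there is also a map $\Gamma^0 \to \wh{KQ}$. It induces
an inverse $\gL' \to \gL$.
\end{proof}

Together with Lemma~\ref{l:infinite}, this proves
Theorem~\ref{t:main}\eqref{it:finite}.

\section{Self-injectivity and symmetry}
\label{sec:sym}

\subsection{Self-injectivity}

Let $(\wh{H},\partial)$ be the model of $\Gamma$ given by Lemma~\ref{l:perturb}.

\begin{prop} \label{p:odd}
The map $\partial \colon \wh{H}^{-1} \to \wh{H}^0$ is injective. Hence
$H^{-1}(\Gamma)=0$. Each $u_v$ is the lowest weight term of a cycle $\hat{u}_v$
of $\Gamma$, and $H^{-2}(\Gamma)e_v=\gL\hat{u}_v$.
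\end{prop}
\begin{proof}
Let $Z$ be the kernel. Modulo the elements of weight at least $k$, the map
$\partial$ has cokernel of dimension at most $\dim\gL$. By~\eqref{e:count}, its
kernel then has dimension at most $\dim\gL+c$. This holds for all $k$, so $Z$ is
finite-dimensional.

Suppose that $z \in H^{-1}(\Gamma_0)$ is the lowest weight term of a non-zero
element of $Z$. Lift that element to a cycle of $\Gamma$ and multiply by a path
$\gamma$. This shows that $\gamma z$, if non-zero, is again the lowest weight
term of an element of $Z$. By
Proposition~\ref{p:cohomology}\eqref{it:torsionfree} such terms have unbounded
weights, which is impossible. So $Z=0$.

It follows that $\partial$ vanishes on $\wh{H}^{-2}$, so $u_v$ lifts to a cycle
$\hat{u}_v$. By Proposition~\ref{p:cohomology}\eqref{it:u}, the left multiples
of $\hat{u}_v$ give all lowest weight terms in $\wh{H}^{-2}e_v$. By completeness
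they give all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:weak}]
Let $E$ be the span of the idempotents $e_v$, and let $V$ and $V^*$ be the spans
of the arrows $\alpha$ and $\alpha^*$. With tensor products over $E$, consider
for a left dg $\Gamma$-module $M$ the total complex $\cK(M)$ of
\[
\gL \otimes M \to \gL \otimes V^* \otimes M \to \gL \otimes V \otimes M \to
\gL \otimes M .
\]
The complex $\cK(\Gamma)$ is the standard resolution of the right
$\Gamma$-module $\gL$. It is exact for the vertex simples in place of $\gL$, as
in Step~5 above, and hence for $\gL$, since $\fm$ is nilpotent.

Consider the spectral sequence from the homology of the complexes
$\cK(H^q\Gamma)$ to that of $\cK(\Gamma)$. Since $H^{-1}(\Gamma)=0$, it shows
that $P_\bullet=\cK(\gL)$ is exact at $P_1$ and $P_2$. It also identifies the
kernel of $P_3 \to P_2$ with the bimodule $H^{-2}(\Gamma)$.

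The complex $P_\bullet$ is self-dual, the second derivatives of a potential being
symmetric. So this kernel is $\Hom_{\gL^e}(\gL,\gL^e) \simeq \Hom_\gL(D\gL,\gL)$,
and we get~\eqref{e:bimod}. As a sequence of one-sided modules~\eqref{e:bimod}
splits, so it stays exact after tensoring with a simple module on either side.
By self-duality, exactness at $P_2$ says that $\Ext^1_\gL(-,\gL)$ vanishes on
simple modules. Thus $\gL$ is self-injective.

The bimodule $H^{-2}(\Gamma) \simeq \Hom_\gL(D\gL,\gL)$ therefore represents the
inverse Nakayama functor, and $H^{-2}(\Gamma)e_v$ is an indecomposable projective
module. By Proposition~\ref{p:odd} it is a quotient of $\gL e_v$. Hence the
Nakayama permutation is trivial. Tensoring~\eqref{e:bimod} with a simple module
now shows that its period divides $4$.
\end{proof}

\subsection{Symmetry}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:sym}]
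Regard $S$ as an orbifold with a cone point of order $m_p$ at each $p$, and make
all triangles equilateral. Since $n_pm_p \geq 6$, the orbifold is non-positively
curved. So it has a universal cover $\wh{S}$ which is a CAT(0)
plane~\cite{BH99}. Geodesics in $\wh{S}$ are unique, so the lifted triangulation
is a simplicial complex.

The cycles $L_{p,j}^{m_p}$ lift to closed curves in $\wh{S}$. As $\wh{S}$ is a
plane, there is a degree function on the lifted arrows for which all lifted
terms of $W$ have degree $1$, and it is unique up to a coboundary. Extend it to
$\alpha^*$ and $\zeta_v$ as we did for weights. Call two paths \emph{congruent}
if they have lifts to $\wh{S}$ with the same ends and the same degree. Both
$d_0$ and $d$ preserve congruence classes.

Let $\alpha \colon v \to v'$ be an arrow. By
Proposition~\ref{p:cohomology}\eqref{it:u} and Lemma~\ref{l:perturb}, the image
of $\hat{u}_v\alpha-\alpha\hat{u}_{v'}$ in $\wh{H}^{-2}$ is a series of terms
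$\gamma u_{v'}$. Here $\gamma$ is a path congruent to $\alpha$, non-zero in
$H^0(\Gamma_0)$, and of larger weight than $\alpha$. We show that there is no
such $\gamma$.

Lift $\alpha$ and $\gamma$ to paths $w \to w_0$ and $w \to w_1$ in $\tQ$. Then
$w_0$ and $w_1$ have the same image in $\wh{S}$. By Corollary~\ref{c:support},
$w$ and $w_1$ lie in a common star $\St(p)$. Since $\wh{S}$ is simplicial, the
image of $\alpha$ lies in the image of this star, and $w_0 \in \St(p)$.
Moreover, $w_1$ is obtained from $w_0$ by $km_p$ turns around $p$, for some
$k \in \bZ$. By Corollary~\ref{c:support} again, $k \geq 0$.

Let $\gamma_k$ be $\alpha$ followed by the level path from $w_0$ to $w_1$. Each
small triangle and each digon between two triangles of the fan contains exactly
one inward arrow. Hence a path in the fan with given ends has minimal weight when
it has the least possible number of inward arrows. This is the case for
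$\gamma_k$. So $\gamma=t^i\gamma_k$ in $A$ for some $i \geq 0$, and
$\deg\gamma=\deg\alpha+i+k$. Congruence forces $i=k=0$, and then
$\wt\gamma=\wt\alpha$.

Therefore $\hat{u}=\sum_v \hat{u}_v$ commutes with $\gL$ in $H^{-2}(\Gamma)$. It
generates this bimodule, whose dimension is $\dim\gL$. So
$\Hom_\gL(D\gL,\gL) \simeq \gL$ as bimodules, and hence $D\gL \simeq \gL$. The
periodicity follows from~\eqref{e:bimod}.
\end{proof}

\subsection{Cluster categories and mutations}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:cy}]
By Amiot~\cite{Amiot09}, a finite-dimensional Jacobian algebra is the
endomorphism algebra of a cluster-tilting object in a Hom-finite 2-Calabi-Yau
category. By~\cite[Theorem~1.5]{Ladkani14}, if the endomorphism algebra of a
cluster-tilting object is weakly symmetric, then that of any of its mutations is
weakly symmetric and derived equivalent to it. The assertion follows from
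part~\eqref{it:weak} by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nondeg}]
The cycle $L_{p,1}$ has length $n_p$, so $n_p \geq 3$ for all $p$.
Theorem~\ref{t:main} with all $m_p=1$ gives a potential whose Jacobian algebra
has finite dimension $r$. Consider the potentials whose Jacobian algebra has
dimension at most $r$ modulo $\fm^{r+1}$. This is a non-empty Zariski open
condition on finitely many coefficients. It implies finite-dimensionality,
because the dimensions of the quotients by the powers of $\fm$ increase strictly
until they stabilize.

By~\cite[Corollary~7.4]{DWZ08}, a potential is non-degenerate if it avoids the
zeros of a certain countable family of non-zero polynomials in its coefficients.
Since $K$ is uncountable, some potential satisfies both conditions.
\end{proof}

\end{document}
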